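\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Pred}{\mathcal P_{\mathrm{fin},1}(H)}
\newcommand{\Pres}{\mathcal P_{\mathrm{fin},\times}(H)}

\begin{document}

\title{On the Atomicity of Power Monoids \\ and Submonoids with Two Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a monoid, and let $\Pred$ be the monoid formed, under setwise
multiplication, by the finite subsets of $H$ that contain the identity $1_H$.
A theorem of Antoniou and Tringali says that $\Pred$ is atomic exactly when
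$1_H \ne x^2 \ne x$ for all $x \ne 1_H$. We give a one-paragraph proof of the
non-trivial implication, with no preparatory lemma: a smallest set that is not a
product of atoms is necessarily a two-element submonoid of $H$.

The same paragraph yields the known description of the irreducibles of $\Pred$.
We then recover the criteria for $\Pred$, and for the monoid $\Pres$ of finite
sets containing a unit, to be BF, BmF, or FmF.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The first question that Factorization Theory asks of a monoid is whether its
non-units are products of atoms. For commutative cancellative monoids, a chain
condition on principal ideals is enough to guarantee this, see \cite{GH}. Without
cancellativity, an element may reappear as a factor in a non-trivial decomposition
of itself, and then even a finite monoid can fail to be atomic.

Power monoids, whose arithmetic was first studied by Y.~Fan and S.~Tringali
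\cite{FT} and is surveyed in \cite{Survey}, are a case in point. Given a monoid
$H$, we multiply its subsets by the rule
\[
XY := \{xy : x \in X,\ y \in Y\}.
\]
The finite subsets containing $1_H$ then form the \emph{reduced power monoid}
$\Pred$, and those containing some unit of $H$ form the \emph{restricted power
monoid} $\Pres$. A.\,A.~Antoniou and S.~Tringali proved in \cite[Theorem 3.9]{AT}
that the atomicity of $\Pred$ is equivalent to the condition
\begin{equation}\label{eq:C}\tag{C}
1_H \ne x^2 \ne x \quad \text{for all } x \in H \setminus \{1_H\}.
\end{equation}
Our purpose is to simplify the proof of this theorem, with $H$ arbitrary.

In \S\,\ref{sec:prelim} we set up terminology and review the earlier proofs. The
new proof opens \S\,\ref{sec:atomicity} (Theorem \ref{th:main}); it uses only the
definition of an atom and the inclusion $X \cup Y \subseteq XY$. Everything after
it is a consequence or a complement. We read off the irreducibles of $\Pred$
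(Corollary \ref{cor:irreducibles}), pass to $\Pres$ (Theorem \ref{th:restricted}),
and bound the lengths of factorizations when $H$ is torsion-free (Theorem
\ref{th:BF}). In \S\,\ref{sec:minimal} we turn to minimal factorizations and
complete the nine-fold equivalence into which the atomicity theorem is expanded in
\cite[Theorem 4.13]{AT}.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{AT}. Monoids are not assumed to be commutative
or cancellative.

\subsection{Atoms and factorizations}
Let $M$ be a monoid with group of units $M^\times$. An \emph{atom} of $M$ is a
non-unit that is not a product of two non-units. The \emph{associates} of $a \in M$
are the elements $uav$ with $u, v \in M^\times$. An associate of an atom is an
atom, because $uav = xy$ gives $a = (u^{-1}x)(yv^{-1})$.

A \emph{factorization} of $x \in M$, of \emph{length} $n$, is a sequence
$(a_1, \dots, a_n)$ of atoms with product $x$; the empty product is the identity.
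We call $M$ \emph{atomic} if every non-unit has a factorization, and \emph{BF} if,
in addition, the factorizations of each element have bounded length. We call $M$
\emph{torsion-free} if every non-identity element has infinitely many distinct
powers.

\subsection{Power monoids}
From now on, $H$ is a monoid and $1$ is its identity. Clearly,
\begin{equation}\label{eq:contain}
X \cup Y \subseteq XY \quad \text{for all } X, Y \in \Pred,
\end{equation}
so $\{1\}$ is the only unit of $\Pred$. For $X, Y \in \Pres$ we still have
$|XY| \ge \max(|X|, |Y|)$, since multiplication by a unit of $H$ is injective.
Thus, in both power monoids, the non-units are the sets with at least two elements.

Note also that \eqref{eq:C} says precisely that $H$ has no submonoid with two
elements.

\subsection{Literature}\label{subsec:literature}
In view of \eqref{eq:contain}, one would like to factor a set $X \in \Pred$ by
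induction on $|X|$. The obstacle is a decomposition $X = YZ$ into non-units in
which $Y$, or $Z$, or both, are equal to $X$. We know of two treatments of it.

The original one first determines the two-element atoms \cite[Lemma 3.7]{AT}, which
provide the base of the induction. For $|X| \ge 3$, the proof of
\cite[Theorem 3.9]{AT} then goes through three cases, according to whether none,
one, or both of the factors equal $X$. In the second case an element is deleted
from the large factor. In the third, two distinct elements are deleted, one from
each factor.

The other treatment is due to Tringali \cite[Proposition 4.11 and Theorem 4.12]{Tr}
and passes through two further kinds of building blocks. A set $X \ne \{1\}$ in
$\Pred$ is \emph{irreducible} if it is not a product, in $\Pred$, of two proper
subsets; and it is a \emph{quark} if its only divisors are $\{1\}$ and $X$, where
$Y$ \emph{divides} $X$ if $X = UYV$ for some $U, V \in \Pred$. In the form given to
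it by L.~Cossu and Tringali \cite{CT}, the argument has three steps. Every set is a
product of irreducibles, by an abstract factorization theorem
\cite[Proposition 4.11(ii)]{Tr}. Every irreducible is a quark
\cite[Proposition 4.11(iii)]{Tr}. Finally, a quark that is not an atom is
idempotent, and hence has two elements \cite[Lemma 2.2(vi) and Proposition 2.3]{CT}.

Our ingredients come from these sources. Deleting an element from a factor is the
idea of \cite{AT}; shrinking a factor to a two-element set occurs, for idempotent
$X$, in the proof of \cite[Proposition 2.3]{CT}; and the abstract theorem of
\cite{Tr} is proved by taking a minimal counterexample. Our contribution is to
delete and shrink at the same time, using the same element. The resulting identity,
\eqref{eq:key} below, makes the intermediate statements of both proofs unnecessary.

\section{Atomicity and bounds on lengths}\label{sec:atomicity}

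We can go straight to the main result.

\begin{theorem}\label{th:main}
For every monoid $H$, the monoid $\Pred$ is atomic if and only if \eqref{eq:C}
holds.
\end{theorem}

\begin{proof}
Suppose that $\Pred$ is not atomic, and let $X \in \Pred$ be a set of least size
that is not a product of atoms. By \eqref{eq:contain}, any factor of $X$ other than
$X$ is smaller, and so is a product of atoms. Hence
\begin{equation}\label{eq:irr}
\text{if } X = YZ \text{ with } Y, Z \in \Pred, \text{ then } Y = X
\text{ or } Z = X.
\end{equation}
Being neither $\{1\}$ nor an atom, $X$ has such a decomposition with
$Y, Z \ne \{1\}$, and by left-right symmetry we may take $Y = X$. Pick
$x \in Z \setminus \{1\}$, so that $Xx \subseteq X$. Then
\begin{equation}\label{eq:key}
X = (X \setminus \{x\})\,\{1, x\},
\end{equation}
because the right-hand side lies in $X \cup Xx = X$ and contains both
$X \setminus \{x\}$ and the element $1 \cdot x$. The first factor in \eqref{eq:key}
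misses $x \in X$, so \eqref{eq:irr} forces $X = \{1, x\}$. Therefore
$x^2 \in Xx \subseteq \{1, x\}$, and \eqref{eq:C} fails.

Conversely, let $x \ne 1$ and $x^2 \in K := \{1, x\}$. By \eqref{eq:contain}, an
atom occurring in a factorization of $K$ could only be $K$ itself, whereas $K = KK$
is not an atom. So the non-unit $K$ has no factorization.
\end{proof}

\begin{remark}
The cyclic group $X = \{1, x, x^2\}$ of order $3$ shows why the two operations are
best done together. Starting from $X = XX$, deletion alone gives
$X = \{1, x^2\}X$, and shrinking alone gives $X = X\{1, x\}$. In both, $X$ is still
a factor. Identity \eqref{eq:key} gives $X = \{1, x^2\}\{1, x\}$.
\end{remark}

The results on which the second proof in \S\,\ref{subsec:literature} rests now come
as a by-product.

\begin{corollary}\label{cor:irreducibles}
The irreducibles of $\Pred$ are its atoms and the two-element submonoids of $H$.
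They are all quarks, and they generate $\Pred$.
\end{corollary}

\begin{proof}
A set $X \ne \{1\}$ is irreducible exactly when it satisfies \eqref{eq:irr}. If
such a set is not an atom, the argument following \eqref{eq:irr} shows that it is a
two-element submonoid. In the other direction, atoms and two-element sets are
quarks by \eqref{eq:contain}, and quarks satisfy \eqref{eq:irr}. The last assertion
follows by induction on size.
\end{proof}

To handle $\Pres$, we move the identity into each factor by means of units. The
computation is taken from \cite[Proposition 3.5 and Lemma 3.8(i)]{AT}.

\begin{lemma}\label{lem:normalize}
Assume \eqref{eq:C}. Let $X = B_1 \cdots B_n$, with $n \ge 1$ and
$B_1, \dots, B_n \in \Pres$, and let $u \in X \cap H^\times$. Then
$u^{-1}X = A_1 \cdots A_n$, where each $A_i$ belongs to $\Pred$ and is an associate
of $B_i$ in $\Pres$. In particular, $|A_i| = |B_i|$.
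\end{lemma}

\begin{proof}
If $yz = 1$ in $H$, then $(zy)^2 = zy$, and \eqref{eq:C} gives $zy = 1$. So every
right-invertible element of $H$ is a unit. Write $u = b_1 \cdots b_n$ with
$b_i \in B_i$, and put $u_i := u^{-1} b_1 \cdots b_i$ for $0 \le i \le n$. Each
$u_i$ has the right inverse $b_{i+1} \cdots b_n$ and is thus a unit. The sets
$A_i := u_{i-1} B_i u_i^{-1}$ contain $u_{i-1} b_i u_i^{-1} = 1$, and their product
is $u_0 X u_n^{-1} = u^{-1}X$.
\end{proof}

\begin{theorem}\label{th:restricted}
Let $M$ be either $\Pred$ or $\Pres$. The following are equivalent:
\begin{enumerate}[label={\rm (\alph*)}]
\item $H$ satisfies \eqref{eq:C}.
\item $M$ is atomic.
\item Every two-element set in $M$ is an atom of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): By Theorem \ref{th:main}, we may suppose $M = \Pres$. Lemma
\ref{lem:normalize}, with $n = 2$ and $u = 1$, shows that atoms of $\Pred$ remain
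atoms in $M$. Given a non-unit $X \in M$, pick $u \in X \cap H^\times$ and a
factorization $(A_1, \dots, A_n)$ of $u^{-1}X$ in $\Pred$. Then $n \ge 1$, and
$(uA_1, A_2, \dots, A_n)$ is a factorization of $X$ in $M$.

(b) $\Rightarrow$ (c): Write a two-element set $X \in M$ as $AZ$, with $A$ an atom
and $Z \in M$. Choose $v \in Z$ such that $\{v\}$ is a unit of $M$. Since
$Av \subseteq X$ and $|Av| = |A| \ge 2$, we get $X = Av$, an associate of an atom.

(c) $\Rightarrow$ (a): A two-element submonoid of $H$ is its own square, and so
cannot be an atom.
\end{proof}

For questions of length we use the chain argument of \cite[Proposition 4.12]{AT}.
If $A_1, \dots, A_n \in \Pred$, the $n+1$ partial products
$\{1\} \subseteq A_1 \subseteq A_1A_2 \subseteq \cdots$ are nested and non-empty.
Consequently,
\begin{equation}\label{eq:chain}
n \ge |A_1 \cdots A_n| \quad \Longrightarrow \quad
A_1 \cdots A_{i-1} = A_1 \cdots A_i \ \text{ for some } i \in \{1, \dots, n\}.
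\end{equation}
This yields \cite[Theorem 3.11]{AT}, with $|X| - 1$ in place of the bound
$|X|^2 - |X|$ given there.

\begin{theorem}\label{th:BF}
Let $M$ be either $\Pred$ or $\Pres$. Then $M$ is \textup{BF} if and only if $H$ is
torsion-free, in which case every factorization of a set $X \in M$ has length at
most $|X| - 1$.
\end{theorem}

\begin{proof}
Let $H$ be torsion-free. Then \eqref{eq:C} holds and $M$ is atomic. Suppose that
$X \in M$ has a factorization of length $n \ge |X|$. Lemma \ref{lem:normalize}
provides non-units $A_1, \dots, A_n$ of $\Pred$ whose product has $|X|$ elements,
and by \eqref{eq:chain} we have $YA_i = Y$ for some $i$ and some $Y \in \Pred$. For
$x \in A_i \setminus \{1\}$, the relations $1 \in Y$ and $Yx \subseteq Y$ put all
powers of $x$ in the finite set $Y$, a contradiction.

If instead some $x \ne 1$ has finitely many powers, then $K := \{x^k : k \ge 0\}$
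is a non-unit of $M$ with $KK = K$. So $K$ has either no factorization or
arbitrarily long ones, and $M$ is not BF.
\end{proof}

\section{Minimal factorizations and finiteness conditions}\label{sec:minimal}

When $H$ has torsion, finiteness is restored by discarding factorizations with
superfluous terms. The relevant notions are those of
\cite[Definitions 4.1 and 4.4]{AT}.

\begin{definition}
Let $\mathfrak a = (a_1, \dots, a_m)$ and $\mathfrak b = (b_1, \dots, b_n)$ be
factorizations of the same element of a monoid $M$. Write
$\mathfrak a \preceq \mathfrak b$ if there is an injection
$\sigma \colon \{1, \dots, m\} \to \{1, \dots, n\}$ such that $a_i$ is an associate
of $b_{\sigma(i)}$ for every $i$. If moreover $m = n$, the two factorizations are
\emph{equivalent}. We call $\mathfrak b$ \emph{minimal} if there is no
$\mathfrak a \preceq \mathfrak b$ with $m < n$.

Suppose that every non-unit of $M$ has a minimal factorization. Then $M$ is
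\emph{BmF} if the minimal factorizations of each non-unit have bounded length, and
\emph{FmF} if they fall into finitely many equivalence classes.
\end{definition}

\begin{theorem}\label{th:minimal}
Let $M$ be either $\Pred$ or $\Pres$. Conditions \textup{(a)--(c)} of Theorem
\textup{\ref{th:restricted}} are also equivalent to each of the following:
\begin{enumerate}[label={\rm (\alph*)}, start=4]
\item $M$ is \textup{BmF}.
\item $M$ is \textup{FmF}.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (e) $\Rightarrow$ (d) $\Rightarrow$ (b) hold by definition, so we
assume (a) and prove (e). Fix a non-unit $X \in M$. It has a factorization by
Theorem \ref{th:restricted}, and a shortest one is minimal.

Fix also $u \in X \cap H^\times$, taking $u = 1$ if $M = \Pred$, and let
$(B_1, \dots, B_n)$ be any minimal factorization of $X$. We can write
$X = uA_1 \cdots A_n$, where $A_i \in \Pred$ is an associate of $B_i$ in $M$: take
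$A_i = B_i$ if $M = \Pred$, and use Lemma \ref{lem:normalize} otherwise.

If $n \ge |X|$, then \eqref{eq:chain} allows us to omit one $A_i$ without changing
the product. At least one factor remains, as $|X| \ge 2$. Absorbing $u$ into the
first remaining factor, we obtain a factorization of $X$ that contradicts
minimality. So $n < |X|$. Moreover, each $A_i$ is a subset of $u^{-1}X$ by
\eqref{eq:contain}. This leaves finitely many possibilities for the sequence
$(A_1, \dots, A_n)$, which determines $(B_1, \dots, B_n)$ up to equivalence.
\end{proof}

\section{Closing remarks}

In the proof of Theorem \ref{th:main}, the finiteness of the sets serves only to
produce a set satisfying \eqref{eq:irr}. The description of the irreducibles in
Corollary \ref{cor:irreducibles} is therefore equally valid in the monoid of all
subsets of $H$ containing $1$, although the argument no longer shows that they
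generate it.

Our argument concerns the existence and finiteness of factorizations. The results
of \cite{AT} on which minimal lengths actually occur (Theorems 4.14 and 5.7 there)
depend on explicit constructions of atoms, and we have not revisited them.

\end{document}
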